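\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\pdbar}{\partial\dbar}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}

\begin{document}

\title[Limits of K\"ahler manifolds with $c_1=0$]
{A short proof that limits of K\"ahler manifolds\\
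with $c_1=0$ lie in Fujiki's class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth family of compact complex manifolds over a disc whose fibers
away from the origin are K\"ahler with zero real first Chern class. M.-L.~Li
showed that the central fiber is then bimeromorphic to a K\"ahler manifold. We
give a short proof which does not extend the Beauville--Bogomolov decomposition
across the origin. We construct a meromorphic map from a finite cover of the
central fiber to a compact K\"ahler manifold. This map is generically finite
because it sends the canonical measure to a product measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a disc in $\C$ with center $0$, and put
$\Delta^*=\Delta\setminus\{0\}$. By a \emph{family} we mean a proper
holomorphic submersion $\pi\colon X\to\Delta$ with connected fibers $X_t$.
Being K\"ahler is an open condition on the fibers \cite{KS60}, but Hironaka
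\cite{Hir62} showed that it is not a closed one. In his example the limit is
still bimeromorphic to a compact K\"ahler manifold. The compact manifolds with
this property form \emph{Fujiki's class $\cC$} \cite{Fuj78,Var89}, and no limit
is expected to leave it.

\begin{conjecture}[{see \cite[Conjecture 1.1]{LL24}}]
If the fibers of a family over $\Delta^*$ are K\"ahler, then $X_0\in\cC$.
\end{conjecture}

Li--Liu \cite{LL24} and Li \cite{Li24} obtained this conclusion under
additional hypotheses. For projective fibers, Popovici \cite{Pop13} showed that
$X_0$ is Moishezon when $h^{0,1}$ does not jump or $X_0$ is strongly Gauduchon.
These restrictions were removed by Rao and by Li; see \cite{Li24} and the
introduction of \cite{Li26}. Soldatenkov and Verbitsky \cite{SV24} raised the
hyperk\"ahler case, and Liu and Shen \cite{LS26a} settled it for strongly
Gauduchon limits. Our subject is the following theorem of Li.

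\begin{theorem}[{\cite[Theorem 1.2]{Li26}}]\label{thm:main}
Let $\pi\colon X\to\Delta$ be a family such that $X_t$ is K\"ahler and
$c_1(X_t)=0$ in $H^2(X_t,\R)$ for all $t\neq0$. Then $X_0\in\cC$.
\end{theorem}

We know of two proofs: Li's, and that of Liu and Shen \cite[Theorem 1]{LS26b},
who show that a single K\"ahler fiber with $c_1=0$ is enough. Both extend the
Beauville--Bogomolov product of a finite cover across the origin. This takes
estimates for Ricci-flat metrics to remove poles, Bishop's theorem to make the
limiting leaves compact, and Reeb stability to form leaf spaces. Both also
treat the central factors separately, the hyperk\"ahler ones through
deformations of Picard number zero and the Calabi--Yau ones through a
specialization theorem for the Moishezon property. None of these steps occurs
below, and no result on K\"ahler cones is used beyond the Torelli theorem. We
prove Theorem~\ref{thm:main} as stated, but we do not recover the product
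structure of the limit or the generalization in \cite{LS26b}.

Here is the method. After a finite \'etale cover, $X_t$ is bimeromorphic to
$W_t\times N_t$ for $t\ne0$. The manifolds $W_t$ form a K\"ahler family over the
\emph{whole} disc, built from the periods of the torus and hyperk\"ahler
factors, and $N_t$ is projective. Along a suitable sequence $t\to0$, the maps
$X_t\dashrightarrow W_t$ and the maps $X_t\to N_t\dashrightarrow\PP^r$ given by
a linear system have bounded energy. They converge to meromorphic maps $f$ and
$g$ on $X_0$, and a good choice of basis in the linear system gives
$\dim g(X_0)\ge\dim N_t$. The point is then to show that $f$ and $g$ are
independent. For $t\neq0$ the two maps are independent \emph{as random
variables}, for the probability measure defined by the holomorphic volume form.
Unlike transversality, this property passes to the limit. Hence the image of
$(f,g)$ is $W_0\times g(X_0)$, and $X_0$ maps generically finitely to the
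K\"ahler manifold $W_0\times\PP^r$.

Some ingredients come from the earlier proofs, and we prove each in the form we
need. Lemma~\ref{lem:mass} is a weak version of the mass estimate of Rao and Li
\cite[Proposition 3.3]{Li26}, \cite[Lemma 1.3]{LS26b}. Lemma~\ref{lem:split}
condenses \cite[Section 4]{Li26}. The periods are extended as in
\cite[Proposition 2.2]{LS26b}; compare \cite[Lemma 5.2]{Li26}. Comparing with a
hyperk\"ahler family through maps of bounded energy is the idea of
\cite{LS26a}, where Proposition~\ref{prop:compact} is proved for holomorphic
maps. Our gradient estimate is different and applies to meromorphic maps, which
is why Picard numbers play no role.

\section{Preliminaries}

We write $n$ for the dimension of the fibers, and may assume $n\ge2$. We shrink
$\Delta$ whenever convenient. By Ehresmann's theorem, the fundamental group and
the cohomology ring of each fiber are identified with those of $X$. In
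particular, a finite \'etale cover of one fiber extends to the family.

\subsection{Split manifolds}

Call a manifold \emph{split} if it is isomorphic to
\begin{equation}\label{eq:split}
T\times Z_1\times\dots\times Z_s\times N,
\end{equation}
where $T$ is a complex torus, the $Z_j$ are irreducible compact hyperk\"ahler
manifolds, and $N$ is a simply connected projective manifold with trivial
canonical bundle and $h^{2,0}(N)=0$. Thus $N$ collects the strict Calabi--Yau
factors. We allow $s=0$, and $T$ and $N$ may be points.

\begin{theorem}[{\cite[Th\'eor\`eme 2 and its proof]{Bea83}}]\label{thm:BB}
A compact K\"ahler manifold with zero real first Chern class has a split finite
\'etale cover. Every isomorphism between two products \eqref{eq:split} is a
product of isomorphisms of the factors, up to a permutation of the $Z_j$.
\end{theorem}

Each factor has a smooth Kuranishi space \cite{Tian87,Tod89}, and its small
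deformations are factors of the same kind. The factors other than $T$ have no
nonzero holomorphic vector fields, and have $H^1(\cO)=0$.

\subsection{Periods of hyperk\"ahler manifolds}

Let $Z$ be an irreducible compact hyperk\"ahler manifold of dimension $2m$. Its
Beauville--Bogomolov form $q$ is nondegenerate and satisfies
$\int_Zx^{2m}=c\,q(x)^m$ on $H^2(Z,\C)$, with $c>0$ \cite{Fuj87}. Polarization
gives a constant $c'>0$ with
\begin{equation}\label{eq:fujiki}
\int_Zx^my^m=c'\,q(x,y)^m\qquad\text{for all $x,y$ with }q(x)=0 .
\end{equation}
A \emph{marking} is an isometry of $H^2(Z,\Z)$ with a fixed lattice $\Lambda$.
The \emph{period} of a marked $Z$ is the line $H^{2,0}(Z)$, viewed as a point of
\[
D=\{[x]\in\PP(\Lambda\otimes\C):q(x)=0,\ q(x,\bar x)>0\}.
\]
We use the Torelli theorems of Beauville, Huybrechts and Verbitsky
\cite{Bea83,Huy99,Ver13,Huy12} in the following form.

\begin{theorem}[{see \cite[Theorems 2.2 and 3.2]{Mar11}}]\label{thm:torelli}
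Let $\cM$ be a connected component of the moduli space of marked irreducible
compact hyperk\"ahler manifolds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The period map $\cM\to D$ is a surjective local biholomorphism.
\item If $Z,Y\in\cM$ have the same period, then the isomorphism
$H^2(Y)\to H^2(Z)$ given by the markings is induced by an effective cycle
$\Gamma$ in $Z\times Y$ of pure dimension $\dim Z$. One component of $\Gamma$
is the graph of a bimeromorphic map $f\colon Z\dashrightarrow Y$.
\end{enumerate}
\end{theorem}

\subsection{Meromorphic maps and plurisubharmonic functions}\label{ss:facts}

Let $F$ be a meromorphic map from a complex manifold to a compact K\"ahler
manifold $(Y,\omega)$. Its indeterminacy set has codimension at least two. The
form $F^*\omega$ is locally integrable and defines a closed positive current,
equal to the pullback of $\omega$ through the graph. The \emph{image} of $F$ is
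the projection of its graph to $Y$. We need four classical facts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{f:lelong} The points at which a closed positive $(1,1)$-current has
Lelong number at least $\delta>0$ form a proper analytic subset \cite{Siu74}.
\item\label{f:skoda} Let $u_\nu\to u$ in $L^1_{\rm loc}$ be plurisubharmonic,
and let $p>0$. If the Lelong number of $u$ at $x$ is less than $2/p$, then
$e^{-pu_\nu}$ is bounded in $L^1$ on a neighborhood of $x$ for large $\nu$.
This is the uniform version of Skoda's integrability theorem; see
\cite[Theorem 0.2 and \S1]{DK01}.
\item\label{f:disc} A holomorphic map of finite area from a punctured disc to
$Y$ extends holomorphically over the puncture \cite[Theorem 3.6]{SU81}.
\item\label{f:siu} Let $A$ be a proper analytic subset of a connected complex
manifold. A holomorphic map from the complement of $A$ to $Y$ extends
meromorphically across $A$, provided that it extends near one point of each
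component of $A$ of codimension one \cite{Siu75}; see also \cite{Chi96}.
\end{enumerate}

Class $\cC$ is stable under surjective holomorphic maps \cite{Fuj78,Var89}. We
also recall a standard criterion.

\begin{lemma}\label{lem:finite}
If a compact complex $n$-fold has a meromorphic map to a compact K\"ahler
manifold $Y$ with image of dimension $n$, then it belongs to $\cC$.
\end{lemma}

\begin{proof}
Stein factorization of the projection from the graph gives a bimeromorphic
model which is finite over $Y$. A resolution of this model by blow-ups is
projective over $Y$, hence K\"ahler.
\end{proof}

\subsection{Canonical measures}\label{ss:measures}

Suppose that the fibers of a family $X$ over $\Delta^*$ have trivial canonical
bundle. The coherent sheaf $\pi_*K_{X/\Delta}$ has rank one, so $K_{X/\Delta}$
has a nonzero section $\tau$. Dividing by a power of $t$ and shrinking, we may
assume that $\tau_t=\tau|_{X_t}\not\equiv0$ for every $t\in\Delta$. The
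\emph{canonical measures}
\[
\mu_t=\frac{\tau_t\wedge\bar\tau_t}{\int_{X_t}\tau_t\wedge\bar\tau_t}
\qquad(t\in\Delta)
\]
are probability measures of full support, with smooth densities depending
continuously on $t$. Among compact manifolds with trivial canonical bundle, the
canonical measure of a product is the product measure. Bimeromorphic maps
preserve canonical measures, because they identify holomorphic top forms.

\section{Gauduchon masses and limits of meromorphic maps}

Fix a smooth family of Gauduchon forms $h_t$ on the fibers $X_t$, $t\in\Delta$,
that is, of Hermitian forms with $\pdbar h_t^{n-1}=0$. Such a family always
exists \cite{Gau77,Pop13}.

\subsection{The mean of the mass on a circle}

Suppose that $X_t$ is K\"ahler. For $a\in H^{1,1}(X_t,\R)$ put
\[
M_t(a)=\int_{X_t}\theta\wedge h_t^{n-1},
\]
where $\theta$ is a closed real $(1,1)$-form or current in $a$. By the
$\pdbar$-lemma this does not depend on $\theta$. The functional $M_t$ is
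linear. It is nonnegative on \emph{pseudoeffective} classes, namely those which
contain a closed positive $(1,1)$-current.

\begin{lemma}\label{lem:mass}
Let the fibers over $\Delta^*$ be K\"ahler. Let $a\colon\Delta\to H^2(X,\R)$ be
smooth, with $a(t)$ of type $(1,1)$ on $X_t$ for $t\ne0$. Then $M_t(a(t))$ is
bounded above along some sequence $t_\nu\to0$ in $\Delta^*$.
\end{lemma}

\begin{proof}
Choose closed real two-forms $\eta_k$ on $X$ representing a basis of
$H^2(X,\R)$. Their $(0,2)$-parts define a morphism
\[
H^2(X,\C)\otimes\cO_\Delta\longrightarrow R^2\pi_*\cO_X .
\]
The inverse image $\cE$ of the torsion subsheaf is saturated, so it is a
subbundle. Over $\Delta^*$ the Hodge numbers are constant, and the morphism is
the surjection of vector bundles $H^2(X_t,\C)\to H^{0,2}(X_t)$. Thus $a(t)$
lies in the fiber of $\cE$ for $t\ne0$, and by continuity for $t=0$. Write
$a=\sum_l\alpha_lv_l$, where $v_l=\sum_kv_{lk}[\eta_k]$ is a holomorphic frame
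of $\cE$ and the $\alpha_l$ are smooth on $\Delta$.

Some power $t^p$ kills the torsion. Since
$H^2(X,\cO_X)=H^0(\Delta,R^2\pi_*\cO_X)$, there are smooth $(0,1)$-forms $b_l$
on $X$ with $\dbar b_l=t^p\sum_kv_{lk}\eta_k^{0,2}$. On $X_t$ put
\[
\zeta_t=\sum_{l,k}\alpha_l(t)v_{lk}(t)\,\eta_k|_{X_t},\qquad
\beta_t=\sum_l\alpha_l(t)\,b_l|_{X_t}.
\]
Then $\zeta_t$ is a real closed form in $a(t)$, and
$\dbar\beta_t=t^p\zeta_t^{0,2}$. So for $t\neq0$ the form
$\zeta_t-2\operatorname{Re}(t^{-p}d\beta_t)$ is a $(1,1)$-representative of
$a(t)$. Integration against $h_t^{n-1}$ gives
\[
M_t(a(t))=\phi(t)+\operatorname{Re}\bigl(t^{-p}\psi(t)\bigr),
\]
with $\phi$ and $\psi$ smooth on $\Delta$. Expand
$\psi=\sum_{j+k<p}c_{jk}t^j\bar t^k+O(|t|^p)$. Each $t^{j-p}\bar t^k$ with
$j+k<p$ has mean zero on the circle $|t|=\varepsilon$. Hence the mean of
$M_t(a(t))$ on this circle stays bounded as $\varepsilon\to0$. Choose on each
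circle a point where the value is at most the mean.
\end{proof}

\subsection{Maps of bounded energy}

Let $W\to\Delta$ be a second family, with a smooth family of K\"ahler forms
$\omega_t$, $t\in\Delta$. The \emph{energy} of a meromorphic map
$F\colon X_t\dashrightarrow W_t$ is
\[
E(F)=\int_{X_t}F^*\omega_t\wedge h_t^{n-1}.
\]
We use charts $B\times\Delta'$ of $X$ in which $B\subset\C^n$ is a ball and
$\pi$ is the second projection. In such a chart a map on $X_t$ becomes a map on
$B$.

Let $t_\nu\to0$. We say that meromorphic maps
$F_\nu\colon X_{t_\nu}\dashrightarrow W_{t_\nu}$ \emph{converge} to
$F\colon X_0\dashrightarrow W_0$ if there is a proper analytic set
$A\subset X_0$ with the following property: in some chart around each point of
$X_0\setminus A$, the maps $F_\nu\colon B\to W$ are holomorphic for large $\nu$
and tend uniformly to $F$. In the situation of \S\ref{ss:measures}, dominated
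convergence then gives
\begin{equation}\label{eq:weak}
(F_\nu)_*\mu_{t_\nu}\longrightarrow F_*\mu_0\qquad\text{weakly on }W.
\end{equation}

\begin{proposition}\label{prop:compact}
If $t_\nu\to0$ and the meromorphic maps
$F_\nu\colon X_{t_\nu}\dashrightarrow W_{t_\nu}$ satisfy $E(F_\nu)\le C$, then
a subsequence converges to a meromorphic map $F\colon X_0\dashrightarrow W_0$
with $E(F)\le C$.
\end{proposition}

\begin{proof}
\emph{Step 1: a pointwise estimate.} Along a subsequence, the currents
$F_\nu^*\omega_{t_\nu}$ converge weakly to a closed positive $(1,1)$-current
$\Theta$ on $X_0$. In a small chart write $F_\nu^*\omega_{t_\nu}=i\pdbar u_\nu$,
where the $u_\nu\le0$ are plurisubharmonic and converge in $L^1$ to a potential
$u$ of $\Theta$. Put
\begin{equation}\label{eq:laplace}
|dF_\nu|^2:=\sum_k\Bigl|\frac{\partial F_\nu}{\partial z_k}\Bigr|^2
=\sum_k\frac{\partial^2u_\nu}{\partial z_k\partial\bar z_k}.
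\end{equation}
Let $K>0$ bound the holomorphic bisectional curvatures of the $\omega_{t_\nu}$
from above. Off the indeterminacy set, $dF_\nu$ is a holomorphic section of the
sum of $n$ copies of the pulled back tangent bundle. The curvature of this
bundle is at most $KF_\nu^*\omega_{t_\nu}$ in the sense of Griffiths. As in the
Chern--Lu inequality \cite{Lu68}, it follows that $\log|dF_\nu|^2+Ku_\nu$ is
plurisubharmonic there, or identically $-\infty$. Its exponential
$|dF_\nu|^2e^{Ku_\nu}$ extends plurisubharmonically across the indeterminacy
set, which has codimension at least two. It is bounded in $L^1$, since
$u_\nu\le0$. The mean value inequality now gives, on a smaller ball,
\begin{equation}\label{eq:pointwise}
|dF_\nu|^2\le C_1e^{-Ku_\nu},
\end{equation}
with $C_1$ independent of $\nu$.

\emph{Step 2: convergence.} Let $A\subset X_0$ be the set where the local
potentials $u$ have Lelong number at least $2/((n+1)K)$. It is a proper
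analytic subset by \ref{f:lelong}. Near a point outside $A$, \ref{f:skoda} and
\eqref{eq:pointwise} bound the Laplacians \eqref{eq:laplace} in $L^{n+1}$ for
large $\nu$. Since $n+1$ exceeds half the real dimension, the $u_\nu$ are
uniformly bounded on a smaller ball. By \eqref{eq:pointwise} again, the $F_\nu$
are uniformly Lipschitz there. In particular they extend continuously, hence
holomorphically, over their indeterminacy sets. By the Arzel\`a--Ascoli
theorem, a subsequence converges locally uniformly to a holomorphic map
$F\colon X_0\setminus A\to W_0$. Its energy is at most $C$ by Fatou's lemma.

\emph{Step 3: extension.} At a general point of a component of $A$ of
codimension one, take coordinates $(z,w)\in\C^{n-1}\times\C$ with $A=\{w=0\}$.
By Fubini's theorem and \ref{f:disc}, $F(z,\cdot)$ extends over $w=0$ for
almost every $z$. By countability there are $\varepsilon>0$, a coordinate ball
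$U\subset W_0$ and a non-null set $\Sigma$ such that this extension maps
$\{|w|\le\varepsilon\}$ into $U$ for all $z\in\Sigma$. Choose $z_0\in\Sigma$
all of whose neighborhoods meet $\Sigma$ in a non-null set. Near
$\{z_0\}\times\{|w|=\varepsilon\}$ the map $F$ takes values in $U$, so it has a
Laurent expansion in $w$. The coefficients of negative index are holomorphic in
$z$ and vanish on $\Sigma$, hence identically. The series therefore converges
for $|w|\le\varepsilon$ and $z$ near $z_0$. It takes values in $U$ by the
maximum principle, and agrees with $F$ for $w\ne0$ by the identity theorem.
Thus $F$ extends near $(z_0,0)$, and \ref{f:siu} applies.
\end{proof}

\section{The factors over the punctured disc}

From now on $X\to\Delta$ is as in Theorem~\ref{thm:main}.

\subsection{Splitting on a single cover}

\begin{lemma}\label{lem:split}
After replacing $X$ by a finite \'etale cover, we have
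\[
X_t\cong T_t\times Z_{1,t}\times\dots\times Z_{s,t}\times N_t
\qquad(t\in\Delta^*)
\]
as in \eqref{eq:split}, and locally over $\Delta^*$ the family is a fiber
product of families of these factors. The cohomology rings of the factors,
viewed as subrings of the cohomology of $X$, do not depend on $t$.
\end{lemma}

\begin{proof}
If $X_b$ is split, the K\"unneth formula shows that $H^1(X_b,\cT)$, with $\cT$
the tangent sheaf, is the direct sum of the corresponding groups of the
factors. So the product of the Kuranishi families of the factors has a smooth
base and a bijective Kodaira--Spencer map, and is a complete deformation of
$X_b$. Hence $X$ is a fiber product near $b$, and the split locus is open.

By Theorem~\ref{thm:BB} we may assume that one fiber over $\Delta^*$ is split.
Then $\pi_1(X)$ is free abelian. Let $b\in\Delta^*$ lie in the closure of the
split locus, and choose a finite \'etale cover $X'\to X$ with $X'_b$ split. It
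is Galois, say with group $G$. Over a small disc $U$ around $b$ write
$X'=T\times_US$, where $T$ is a family of tori and $S$ has simply connected
fibers. By Theorem~\ref{thm:BB}, $G$ acts on $T$ and on $S$ separately. It acts
trivially on $\pi_1(X')=\pi_1(T_b)$, hence by translations on $T_b$.

Take $u\in U$ with $X_u$ split. Every connected cover of $X_u$ is pulled back
from its torus factor, so $G$ fixes $S_u$ pointwise. At a point of $S_u$, the
differential of any $\gamma\in G$ acting on $S$ is unipotent and of finite
order, hence the identity. A finite group action is linearizable at a fixed
point, so $G$ acts trivially on $S$. Therefore $X_b=(T_b/G)\times S_b$ is
split. By connectedness, so are all fibers over $\Delta^*$.

By Theorem~\ref{thm:BB}, the set of subrings pulled back from the factors
depends only on $t$. It is locally constant, hence constant on $\Delta^*$, and
we number the $Z_{j,t}$ accordingly.
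\end{proof}

We work on this cover. Write $p_t\colon X_t\to N_t$ for the projection, and put
$d=\dim N_t$ and $2m_j=\dim Z_{j,t}$. The forms $\tau_t$ and the measures
$\mu_t$ are those of \S\ref{ss:measures}. The constant lattice
$\Lambda_j=H^2(Z_{j,t},\Z)$, with its form $q_j$, marks $Z_{j,t}$. Since
$\Delta^*$ is connected, these marked manifolds lie in one component $\cM_j$ of
the moduli space.

\subsection{The torus and the hyperk\"ahler factors}

\begin{proposition}\label{prop:W}
There are a family $W\to\Delta$ whose fibers have trivial canonical bundle, a
smooth family of K\"ahler forms $\omega_t$ on $W_t$, $t\in\Delta$, a smooth map
$a\colon\Delta\to H^2(X,\R)$, and meromorphic maps
$f_t\colon X_t\dashrightarrow W_t$ for $t\neq0$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(f_t,p_t)\colon X_t\dashrightarrow W_t\times N_t$ is bimeromorphic;
\item $a(t)-[f_t^*\omega_t]$ is pseudoeffective on $X_t$.
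\end{enumerate}
\end{proposition}

No regularity of $f_t$ in $t$ is claimed or needed.

\begin{proof}
\emph{Step 1: the periods extend.} Let $Q_j\subset\PP(\Lambda_j\otimes\C)$ be
the quadric $q_j=0$. Cup product defines a map
\begin{gather*}
\iota\colon\Gr\bigl(\dim T_t,H^1(X,\C)\bigr)\times\prod_jQ_j\times
\PP H^d(N_t,\C)\longrightarrow\PP H^n(X,\C),\\
\bigl(V,([x_j]),[y]\bigr)\longmapsto
\Bigl[\det V\cdot\prod_jx_j^{m_j}\cdot y\Bigr],
\end{gather*}
which does not depend on $t$. By \eqref{eq:fujiki}, the class $x_j^{m_j}$ is
nonzero and its line determines $[x_j]$. Together with the K\"unneth formula,
this shows that $\iota$ is well defined and injective. Its source is compact,
so it is a homeomorphism onto a closed subset.

For $t\ne0$, the periods $V(t)=H^{1,0}(T_t)$, $[x_j(t)]=H^{2,0}(Z_{j,t})$ and
$[y(t)]=H^{d,0}(N_t)$ are holomorphic in $t$, and $\iota$ sends them to the
line of $[\tau_t]$. Now $[\tau_t]\to[\tau_0]$, and
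$[\tau_0]\cdot[\bar\tau_0]\neq0$. Hence the periods converge as $t\to0$, and
extend holomorphically by Riemann's theorem. Moreover
\[
\det V(0)\cdot\overline{\det V(0)}\ne0,\qquad
x_j(0)^{m_j}\cdot\overline{x_j(0)}^{\,m_j}\neq0 .
\]
The first relation says that $H^1(X,\C)=V(0)\oplus\overline{V(0)}$. By
\eqref{eq:fujiki}, the second says that $q_j(x_j(0),\overline{x_j(0)})$ is
nonzero. It is then positive by continuity, so $[x_j(0)]$ lies in the period
domain.

\emph{Step 2: the family $W$.} The tori $Y_{0,t}=V(t)^*/H_1(X,\Z)$ form a
family over $\Delta$. For $t\neq0$, the Albanese map is an isomorphism
$f_{0,t}\colon T_t\to Y_{0,t}$ whose action on cohomology is independent of
$t$. For $j\ge1$, Theorem~\ref{thm:torelli}(i) gives a point of $\cM_j$ with
period $[x_j(0)]$. Pulling back its Kuranishi family, we get a family of marked
manifolds $Y_{j,t}\in\cM_j$ with periods $[x_j(t)]$, $t\in\Delta$. For $t\ne0$,
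Theorem~\ref{thm:torelli}(ii) gives a cycle $\Gamma_{j,t}$ and a bimeromorphic
map $f_{j,t}\colon Z_{j,t}\dashrightarrow Y_{j,t}$.

Choose smooth families of K\"ahler forms $\omega_{j,t}$ on $Y_{j,t}$
\cite{KS60}, and set
\[
W_t=\prod_{j=0}^sY_{j,t},\qquad \omega_t=\sum_{j=0}^s\omega_{j,t},\qquad
f_t=(f_{0,t},\dots,f_{s,t}).
\]
Then (i) holds. The Albanese map and the markings carry $[\omega_{j,t}]$ to
classes $a_j(t)\in H^2(X,\R)$ which are smooth on $\Delta$; put $a=\sum_ja_j$.
We have $a_0(t)=[f_{0,t}^*\omega_{0,t}]$. For $j\ge1$, the class $a_j(t)$
contains the pushforward of $[\Gamma_{j,t}]\wedge\omega_{j,t}$ to $Z_{j,t}$.
The graph contributes $f_{j,t}^*\omega_{j,t}$ to this current, and the rest of
the cycle contributes a closed positive current. This proves (ii).
\end{proof}

\subsection{The projective factor}

Fix $t^*\in\Delta^*$ and a very ample line bundle on $N_{t^*}$. Let $\ell$ be
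its first Chern class, viewed also in $H^2(X,\Z)$, and let $P$ be its Hilbert
polynomial, which has degree $d$. Since $H^1(N_t,\cO)=H^2(N_t,\cO)=0$, the
class $\ell$ defines a unique line bundle $L_t$ on each $N_t$, and locally over
$\Delta^*$ these bundles form a holomorphic family. We claim that
\begin{equation}\label{eq:sections}
h^0(N_t,L_t^k)\ge P(k)\ge1\qquad(t\in\Delta^*,\ k\ge1).
\end{equation}
Fix $k$. The higher cohomology of $L_t^k$ vanishes at $t^*$ by Kodaira's
theorem, hence near $t^*$, so $h^0(N_t,L_t^k)=P(k)\ge1$ there. By Grauert's
semicontinuity theorem, the set where $h^0(N_t,L_t^k)\ge P(k)$ is analytic in
$\Delta^*$. It is therefore all of $\Delta^*$, as claimed. In particular $\ell$
is pseudoeffective on $X_t$ for all $t\ne0$.

The next proof combines the balanced bases of Bourguignon--Li--Yau
\cite{BLY94}, see also \cite{Don09}, with Siegel's counting argument
\cite{Sie55}.

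\begin{proposition}\label{prop:N}
Let $t_\nu\to0$ in $\Delta^*$, with $M_{t_\nu}(\ell)\le C$. After passing to a
subsequence, there are $r\geq0$ and meromorphic maps
$g_\nu\colon X_{t_\nu}\dashrightarrow\PP^r$ which factor through $p_{t_\nu}$
and converge to a map $g\colon X_0\dashrightarrow\PP^r$ with
$\dim g(X_0)\ge d$.
\end{proposition}

\begin{proof}
By Lelong's inequality there is $C_0$ such that
$\mult_xH\le C_0\int_Hh_0^{n-1}$ for every effective divisor $H$ on $X_0$ and
every $x\in X_0$. Fix a positive integer $c\ge C_0C$, and then $k\ge1$ with
\begin{equation}\label{eq:k}
r+1:=P(k)>(ck+1)^{d-1}.
\end{equation}

\emph{Step 1: the maps $g_\nu$.} Let $t=t_\nu$. By \eqref{eq:sections} there
are linearly independent sections $\sigma=(\sigma_0,\dots,\sigma_r)$ of
$L_t^k$, which we pull back to $X_t$. Consider
\[
\Psi(\gamma)=\int_{X_t}\log\frac{|\gamma\sigma|^2}{|\sigma|^2}\,d\mu_t,
\qquad\gamma\in\mathrm{SL}_{r+1}(\C).
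\]
The integral of $\log(|\lambda(\sigma)|^2/|\sigma|^2)$ is a finite continuous
function of the nonzero linear form $\lambda$, so it is bounded below on the
unit sphere. Applying this to the longest row of $\gamma$ shows that
$\Psi(\gamma)-\log\|\gamma\|^2$ is bounded below. Thus $\Psi$ has a minimum,
and after a change of basis it is attained at the identity. Differentiating in
the traceless Hermitian directions gives
\begin{equation}\label{eq:balanced}
\int_{X_t}\frac{\sigma_j\bar\sigma_l}{|\sigma|^2}\,d\mu_t
=\frac{\delta_{jl}}{r+1}.
\end{equation}
Put $g_\nu=[\sigma_0:\dots:\sigma_r]$, and let $\FS\in c_1(\cO(1))$ be the
Fubini--Study form. The class $k\ell-[g_\nu^*\FS]$ is that of the fixed divisor
of $\sigma$, so $E(g_\nu)\le Ck$. By Proposition~\ref{prop:compact}, a
subsequence converges to a meromorphic map $g$ with $E(g)\le Ck$.

\emph{Step 2: the image of $g$.} By \eqref{eq:weak} and \eqref{eq:balanced},
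the integral of $|\lambda(z)|^2/|z|^2$ against $g_*\mu_0$ is
$|\lambda|^2/(r+1)$ for every linear form $\lambda$. So $g(X_0)$ lies in no
hyperplane, and every $\lambda\ne0$ pulls back to an effective divisor
$H_\lambda$ on $X_0$. By the Poincar\'e--Lelong formula, $[H_\lambda]-g^*\FS$
is $\pdbar$-exact. Hence $\int_{H_\lambda}h_0^{n-1}=E(g)\le Ck$, and all
multiplicities of $H_\lambda$ are at most $ck$.

Let $\rho=\dim g(X_0)$. Choose $x\in X_0$ such that $g$ is holomorphic at $x$
and $g(X_0)$ is smooth at $g(x)$. The multiplicity bound shows that a linear
form is determined by its $ck$-jet along $g(X_0)$ at $g(x)$. Therefore
$r+1\le(ck+1)^\rho$, and \eqref{eq:k} gives $\rho\ge d$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\cC$ is stable under surjective maps, we may replace $X$ by the cover of
Lemma~\ref{lem:split}. Take $W$, $a$ and $f_t$ from Proposition~\ref{prop:W}.
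For $t\ne0$, the classes $a(t)$ and $\ell$ are pseudoeffective on $X_t$.
Lemma~\ref{lem:mass}, applied to their sum, gives a sequence $t_\nu\to0$ and a
constant $C$ with
\[
E(f_{t_\nu})\le M_{t_\nu}(a(t_\nu))\le C,\qquad M_{t_\nu}(\ell)\le C .
\]
By Propositions~\ref{prop:compact} and~\ref{prop:N} we may assume that the
$f_{t_\nu}$ converge to $f\colon X_0\dashrightarrow W_0$ and that the $g_\nu$
converge to $g\colon X_0\dashrightarrow\PP^r$, with $\dim g(X_0)\ge d$.

Let $\mu^W_t$ be the canonical measures of the family $W$. For $t\ne0$, the
bimeromorphic map $(f_t,p_t)$ sends $\mu_t$ to the product of $\mu_t^W$ and the
canonical measure of $N_t$. Since $g_\nu$ factors through $p_{t_\nu}$, it
follows that
\[
(f_{t_\nu},g_\nu)_*\mu_{t_\nu}=\mu^W_{t_\nu}\otimes(g_\nu)_*\mu_{t_\nu}.
\]
Letting $\nu\to\infty$ and using \eqref{eq:weak} on both sides, we obtain
\[
(f,g)_*\mu_0=\mu^W_0\otimes g_*\mu_0 .
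\]
The left side is supported in the image of $(f,g)$. The right side has support
$W_0\times g(X_0)$, because $\mu_0^W$ and $\mu_0$ have full support. So the
image of
\[
(f,g)\colon X_0\dashrightarrow W_0\times\PP^r
\]
has dimension at least $(n-d)+d=n$. The target is a compact K\"ahler manifold,
and Lemma~\ref{lem:finite} gives $X_0\in\cC$.
\end{proof}

\end{document}
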